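# A short proof of moving block bootstrap consistency for time series with periodic and almost periodic structure

Claude

*Autonomous unpublished manuscript*

This paper gives a short, common proof of the two main theorems of Synowiecki (2007), which assert that the moving block bootstrap is consistent for the mean of strongly mixing series that are strictly periodic or almost periodically correlated. The block sums are truncated once, before they are resampled. After that, the argument needs only Chebyshev's inequality and the normal approximation for bounded i.i.d. variables. No mixing rate is assumed, and any block length $b\to\infty$ with $b=o(n)$ is allowed. The proof also shows that almost periodicity of the covariances can be dropped. An example shows that, in the periodic theorem, the asymptotic variance has to be understood as the limit of the variances.

## 1. Introduction

The moving block bootstrap (MBB) of Künsch [7] and Liu and Singh [8] estimates the law of a statistic by recomputing it on a concatenation of randomly chosen stretches of the data. Radulović [10] proved its consistency for the mean of a stationary, strongly mixing series without any mixing rate. Synowiecki [13] extended this to strictly periodic series (his Theorem 3.1) and to almost periodically correlated series (his Theorem 3.2). We reprove both theorems.

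The proof in [13] checks the three conditions of the central limit theorem (CLT) for infinitesimal arrays. This requires laws of large numbers for six triangular arrays, and each array is examined once for each theorem. Five lemmas support the argument. One of them, on uniform convergence of the block variances, is quoted from a preprint.

The closest later work, and the simplest earlier treatment known to us, is that of Tewes, Politis and Nordman [14]. They regard the MBB law as a convolution power of the subsampling law, and their applications include almost periodic series. Their route has three stages. One proves a normal limit for the subsampling law, deduces consistency of the subsampling variance (their Theorem 3), and passes to the convolution (their Theorem 1). In the almost periodic theorem of [13], the CLT is assumed only for sums starting at time 1, so the first stage calls for a further limit theorem for shifted blocks of dependent data. Another common route is to verify variance consistency and a conditional Lindeberg condition separately; see Theorem 2 and Corollary 1 of [14], and Sharipov and Wendler [11].

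Our proof rests on two observations.

First, the bootstrap root is a linear function of the block sums, and this function is a contraction in $L^2$. We may therefore replace the block sums by bounded ones at the outset. This one truncation serves both the law of large numbers and the normal approximation (Lemma A.1). We never have to study the subsampling law, a Lindeberg sum or the untruncated bootstrap variance.

Second, only the average of the block variances matters. Counting the blocks that contain a given pair of times compares this average directly with the variance of the sample mean (Lemma A.2). The count uses no periodic structure.

The individual tools are known. The $L^2$ contraction underlies the Mallows metric argument of Bickel and Freedman [1], and the conditional use of the Berry–Esseen inequality goes back to Singh [12]. Truncation followed by the mixing covariance inequality appears in Lemma 1 of [10] and in [13], where it is used inside the laws of large numbers. The pair count is a form of the link between the MBB variance and the Bartlett window noted in [7]. The statement of Lemma A.1 could also be assembled from Corollary 1 of [14] and a law of large numbers of the type in [10]. Our contribution is the shorter argument obtained by truncating the root itself.

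Section 2 fixes the notation. Section 3 states the theorems, Section 4 presents the example and Section 5 concludes. The proofs are in the Appendix, and they use no result from [10], [13] or [14].

## 2. Classes of time series and notation

Throughout, $\{X_t:t\in\mathbb Z\}$ is real-valued and square integrable. It is *$\alpha$-mixing* if

$$\alpha(\tau)=\sup_t\ \sup\{|P(A\cap B)-P(A)P(B)|:A\in\sigma(X_u,u\le t),\ B\in\sigma(X_u,u\ge t+\tau)\}$$

tends to zero as $\tau\to\infty$.

**Definition 2.1.** *The series is* strictly periodic *with period $T$ if $\{X_{t+T}\}$ and $\{X_t\}$ have the same finite-dimensional distributions.*

**Definition 2.2.** *The series is* almost periodically correlated (APC) *if $EX_t$ and, for each $\tau$, $E(X_tX_{t+\tau})$ are almost periodic functions of $t$.*

We recall the basic properties of almost periodic functions on $\mathbb Z$ (Corduneanu [3]). They form an algebra, and each of them has a mean value $M_t(f(t))=\lim_n n^{-1}\sum_{t=1}^nf(t)$. If the set

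$$\Lambda_f=\{\lambda\in[0,2\pi):M_t(f(t)e^{-i\lambda t})\ne0\}$$

is finite, then $f$ is a trigonometric polynomial with these frequencies and constant term $M_t(f(t))$. Periodic functions are a special case.

Put $\mu=M_t(EX_t)$, and write $\Lambda$ for the frequency set of $EX_t$. When $\Lambda$ is finite, $EX_t-\mu$ is a finite linear combination of the sequences $e^{i\lambda t}$ with $0<\lambda<2\pi$. Summing these geometric progressions gives a constant $C$ such that

$$\Big|\sum_{t=s}^{s+m-1}(EX_t-\mu)\Big|\le C\qquad\text{for all } s,m\ge1. \tag{1}$$

Finally, let

$$\overline X_n=\frac1n\sum_{t=1}^nX_t,\qquad R_n=\sqrt n(\overline X_n-\mu),\qquad v_n=\operatorname{Var}R_n .$$

## 3. Results regarding consistency of the MBB

For a block length $b=b(n)\le n$, put $N=n-b+1$ and $k=\lfloor n/b\rfloor$. Let $i_1,\dots,i_k$ be uniform on $\{1,\dots,N\}$, independent of each other and of the series. The MBB sample is the concatenation of the blocks $(X_{i_j},\dots,X_{i_j+b-1})$, and $\overline X{}^*$ is its mean. The symbols $P^*$, $E^*$ and $\operatorname{Var}^*$ indicate conditioning on the series. In terms of the normalized block sums

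$$Y_s=\frac1{\sqrt b}\sum_{t=s}^{s+b-1}(X_t-\mu),$$

the bootstrap root is

$$R_n^*=\sqrt{kb}\,(\overline X{}^*-E^*\overline X{}^*)=\frac1{\sqrt k}\sum_{j=1}^k(Y_{i_j}-E^*Y_{i_j}). \tag{2}$$

In [13], $n/b$ is taken to be an integer. Then $kb=n$, and (2) is the root considered there. We call the MBB *consistent* if

$$\sup_{x\in\mathbb R}|P(R_n<x)-P^*(R_n^*<x)|\xrightarrow{P}0. \tag{3}$$

The two theorems are numbered as in [13].

**Theorem 3.1.** *Suppose that $\{X_t\}$ is strictly periodic and $\alpha$-mixing, that $b\to\infty$ and $b=o(n)$, and that:*

(i) *the asymptotic variance $\sigma^2=\lim_n v_n$ exists in $(0,\infty)$;*

(ii) $R_n\xrightarrow{d}\mathcal N(0,\sigma^2)$.

*Then (3) holds.*

**Remark 3.1.** In [13], the autocovariances are assumed to be absolutely summable. We do not need this, but it guarantees that $\lim_n v_n$ exists, by dominated convergence in

$$v_n=\sum_{|\tau|<n}\frac1n\sum_{t=1}^{n-|\tau|}\operatorname{Cov}(X_t,X_{t+|\tau|}). \tag{4}$$

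That paper calls $\sigma^2$ the asymptotic variance, and its proof uses $\sigma^2$ both for this limit and for the variance in the CLT. We have made the identification explicit, because Section 4 shows that the statement is false without it. In the next theorem, the identification is proved rather than assumed.

**Theorem 3.2.** *Suppose that $\{X_t\}$ is APC and $\alpha$-mixing, that $b\to\infty$ and $b=o(n)$, and that:*

(i) *$\Lambda$ is finite;*

(ii) *$|\operatorname{Cov}(X_t,X_{t+\tau})|\le c_\tau$ for all $t$ and all $\tau\ge0$, where $\sum_\tau c_\tau<\infty$;*

(iii) *for some finite $K$ and all $s,m\ge1$,*

$$E\Big(\frac1{\sqrt m}\sum_{t=s}^{s+m-1}(X_t-EX_t)\Big)^4\le K;$$

(iv) *$R_n\xrightarrow{d}\mathcal N(0,\sigma^2)$ for some $\sigma>0$.*

*Then (3) holds. It is enough to assume* (iii) *for $m=b(n)$ and $s\le n-b(n)+1$, with $K$ independent of $n$.*

**Remark 3.2.** When (iii) holds for all $s$ and $m$, the proof uses the APC property and (i) only through (1). Hence (3) holds for every $\alpha$-mixing series that satisfies (1) and (ii)–(iv) for some number $\mu$.

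## 4. An example concerning the asymptotic variance

Under the assumptions of Theorem 3.1, a normal limit with an unspecified variance would not be enough, even for stationary series with summable autocovariances.

**Proposition 4.1.** *There is a strictly stationary, $\alpha$-mixing sequence of centered, uncorrelated variables with $v_n=2$ for all $n$ and $R_n\xrightarrow{d}\mathcal N(0,1)$. For this sequence, (3) fails for some block lengths with $b\to\infty$ and $b=o(n)$.*

The construction adapts the counterexample of Herrndorf [6] to the CLT and adds independent Gaussian noise. Peligrad [9] found a related phenomenon: the bootstrapped mean may satisfy the CLT when the original mean does not. Proposition 4.1 is not used in the proofs of the theorems.

## 5. Conclusions

Both theorems reduce to three properties of one randomly chosen block sum. Its mean tends to zero, its second moment tends to $\sigma^2$, and its square is uniformly integrable. In the periodic case, these properties are inherited from the first block. In the almost periodic case, they follow from the fourth moment bound and a count of pairs. Mixing is used only once, to bound the variance of an average of bounded variables.

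## Appendix

We use three textbook facts. Here $\Phi$ is the standard normal distribution function.

**(F1)** If $U$ is measurable with respect to $\sigma(X_u,u\le t)$, $V$ is measurable with respect to $\sigma(X_u,u\ge t+\tau)$, and $|U|,|V|\le A$, then $|\operatorname{Cov}(U,V)|\le4A^2\alpha(\tau)$ (Hall and Heyde [5], Theorem A.5).

**(F2)** If $\zeta_1,\dots,\zeta_k$ are i.i.d. and centered, with standard deviation $\rho>0$ and $|\zeta_j|\le A$, then

$$\sup_x\Big|P\Big(\frac1{\sqrt k}\sum_{j=1}^k\zeta_j<x\Big)-\Phi(x/\rho)\Big|\le\frac{3A}{\rho\sqrt k}.$$

This is the Berry–Esseen inequality (Feller [4], Section XVI.5) combined with $E|\zeta_1|^3\le A\rho^2$.

**(F3)** If $V_n\xrightarrow{d}V$ and all these variables are square integrable, then $EV_n^2\to EV^2$ if and only if $\{V_n^2\}$ is uniformly integrable (Billingsley [2], Theorems 3.5 and 3.6).

Write $\xi_n=Y_{i_1}$ for the randomly chosen block sum. Unstarred expectations average over both the series and the indices, so that

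$$E^*f(\xi_n)=\frac1N\sum_{s=1}^Nf(Y_s),\qquad Ef(\xi_n)=\frac1N\sum_{s=1}^NEf(Y_s).$$

**Lemma A.1.** *Let $\{X_t\}$ be $\alpha$-mixing, $b=o(n)$ and $\sigma>0$. Suppose that*

$$E\xi_n\to0,\qquad E\xi_n^2\to\sigma^2,\qquad\{\xi_n^2\}\text{ is uniformly integrable}. \tag{5}$$

*Then $\sup_x|P^*(R_n^*<x)-\Phi(x/\sigma)|\xrightarrow{P}0$.*

**Proof.** Put

$$\gamma_n=\frac1N\Big(b+\sum_{\tau=1}^n\alpha(\tau)\Big),\qquad A_n=\gamma_n^{-1/5}.$$

Since $b=o(n)$ and $\alpha(\tau)\to0$, we have $\gamma_n\to0$ and $A_n\to\infty$. Also $1/k\le2b/n\le2\gamma_n$, so $A_n/\sqrt k\to0$.

*Truncation.* Let $U_s=Y_s\mathbf 1_{|Y_s|\le A_n}$ and $\eta_n=U_{i_1}$. Define $\widetilde R_n$ by the last expression in (2), with $U$ in place of $Y$. Given the series, $R_n^*-\widetilde R_n$ is a normalized sum of centered i.i.d. variables. Therefore

$$E(R_n^*-\widetilde R_n)^2=E\operatorname{Var}^*(\xi_n-\eta_n)\le E(\xi_n-\eta_n)^2=E\xi_n^2\mathbf 1_{|\xi_n|>A_n}\to0, \tag{6}$$

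by uniform integrability. From (5) and (6) we also get $E\eta_n\to0$ and $E\eta_n^2\to\sigma^2$.

*The bounded case.* Let $p\in\{1,2\}$. The quantity $|\operatorname{Cov}(U_s^p,U_{s'}^p)|$ is at most $A_n^{2p}$ when $|s-s'|<b$. By (F1), it is at most $4A_n^{2p}\alpha(\tau)$ when $|s-s'|=b-1+\tau$ with $\tau\ge1$. Hence

$$\operatorname{Var}(E^*\eta_n^p)=\operatorname{Var}\Big(\frac1N\sum_{s=1}^NU_s^p\Big)\le8A_n^{2p}\gamma_n\to0.$$

Chebyshev's inequality gives $E^*\eta_n\xrightarrow{P}0$ and $E^*\eta_n^2\xrightarrow{P}\sigma^2$. Thus $\rho_n=(\operatorname{Var}^*\eta_n)^{1/2}\xrightarrow{P}\sigma$. On the event $\{\rho_n>0\}$, whose probability tends to one, apply (F2) conditionally with $A=2A_n$:

$$D_n:=\sup_x|P^*(\widetilde R_n<x)-\Phi(x/\sigma)|\le\frac{6A_n}{\rho_n\sqrt k}+\sup_x|\Phi(x/\rho_n)-\Phi(x/\sigma)|.$$

Consequently $D_n\xrightarrow{P}0$.

*Conclusion.* The function $\Phi(x/\sigma)$ is Lipschitz with constant $1/\sigma$. So, for every $\epsilon>0$,

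$$\sup_x|P^*(R_n^*<x)-\Phi(x/\sigma)|\le D_n+\frac\epsilon\sigma+P^*(|R_n^*-\widetilde R_n|>\epsilon).$$

By (6), the expectation of the last term tends to zero. Since $\epsilon$ is arbitrary, the lemma follows. $\square$

**Lemma A.2.** *If condition* (ii) *of Theorem 3.2 holds, $b\to\infty$ and $b=o(n)$, then*

$$v_n-\frac1n\sum_{s=1}^N\operatorname{Var}Y_s\to0.$$

**Proof.** Let $w_{t,u}$ be the number of the $N$ blocks that contain both times $t$ and $u$. The difference in question equals

$$\frac1n\sum_{t,u=1}^n\Big(1-\frac{w_{t,u}}b\Big)\operatorname{Cov}(X_t,X_u).$$

The weights are non-negative because $w_{t,u}\le b$. At a fixed lag $\tau=u-t$ there are at most $n$ pairs, and each block contains exactly $(b-|\tau|)_+$ of them. So the absolute value of the difference is at most

$$\sum_{\tau\in\mathbb Z}c_{|\tau|}\Big\{1-\frac Nn\Big(1-\frac{|\tau|}b\Big)_+\Big\}.$$

Each expression in braces lies in $[0,1]$ and tends to zero, so dominated convergence applies. $\square$

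In both theorems, the assumed CLT and the continuity of $\Phi$ give $\sup_x|P(R_n<x)-\Phi(x/\sigma)|\to0$. By Lemma A.1, it therefore suffices to check (5).

**Proof of Theorem 3.1.** The first block sum is $Y_1=R_b$. By (1), (i) and (ii),

$$EY_1\to0,\qquad EY_1^2\to\sigma^2,\qquad Y_1\xrightarrow{d}\mathcal N(0,\sigma^2).$$

Let $T$ be the period, and let $r\in\{1,\dots,T\}$ be congruent to $i_1$ modulo $T$. By periodicity, $\xi_n$ has the same law as $Y_r$. Moreover,

$$\|Y_r-Y_1\|_2=\frac1{\sqrt b}\Big\|\sum_{t=1}^{r-1}(X_{t+b}-X_t)\Big\|_2\le\frac{2T}{\sqrt b}\max_{1\le t\le T}\|X_t\|_2\to0.$$

Hence the three limits above also hold for $\xi_n$. By (F3), $\{\xi_n^2\}$ is uniformly integrable, which proves (5). $\square$

**Proof of Theorem 3.2.** By (1), (iii) and Minkowski's inequality,

$$|EY_s|\le C/\sqrt b,\qquad\|Y_s\|_4\le K^{1/4}+C\qquad(1\le s\le N).$$

Thus $E\xi_n\to0$ and $E\xi_n^4$ is bounded, so $\{\xi_n^2\}$ is uniformly integrable.

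The same bounds, with $n$ in place of $b$, apply to $R_n$. Hence (iv) and (F3) give $v_n\to\sigma^2$. Since $N/n\to1$, Lemma A.2 yields

$$E\xi_n^2=\frac1N\sum_{s=1}^N\operatorname{Var}Y_s+O(1/b)\to\sigma^2,$$

which proves (5).

If (iii) is assumed only for the bootstrap blocks, the only step affected is $v_n\to\sigma^2$. In that case, applying (F3) to $Y_1=R_b$ gives $v_{b(n)}\to\sigma^2$. The whole sequence $v_n$ converges, by (ii) and dominated convergence in (4), because each covariance is almost periodic in $t$ and so has a mean value. Its limit must then be $\sigma^2$. $\square$

**Proof of Proposition 4.1.** Take mutually independent variables $Z_t$ and $\varepsilon_{j,t}$, for $j\ge1$ and $t\in\mathbb Z$. Let $Z_t$ be standard normal. Let $\varepsilon_{j,t}$ take each of the values $\pm2^{j/2}$ with probability $2^{-j-1}$, and the value $0$ otherwise, so that it has mean 0 and variance 1. Define

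$$V_{j,t}=2^{-j}\sum_{l=0}^{j-1}\binom{j-1}{l}\varepsilon_{j,t-l},\qquad V_t=\sum_{j\ge1}V_{j,t},\qquad X_t=Z_t+V_t-V_{t-1}.$$

Since $P(V_{j,t}\ne0)\le j2^{-j}$, the sum defining $V_t$ almost surely has finitely many non-zero terms. The sequences $\{V_t\}$ and $\{X_t\}$ are strictly stationary, and

$$\sqrt n\,\overline X_n=\frac1{\sqrt n}\sum_{t=1}^nZ_t+\frac{V_n-V_0}{\sqrt n}\xrightarrow{d}\mathcal N(0,1).$$

*Covariances.* The moving averages $V_{j,t}-V_{j,t-1}$ are centered, and they are independent for different $j$. With respect to $d\lambda/2\pi$, their spectral densities are

$$4^{-j}|1-e^{i\lambda}|^2|1+e^{i\lambda}|^{2j-2}=\sin^2(\lambda/2)\cos^{2j-2}(\lambda/2).$$

These add up to 1 on $(0,2\pi)$. Thus $\sum_j(V_{j,t}-V_{j,t-1})$ also converges in $L^2$, and $\{V_t-V_{t-1}\}$ is centered and orthonormal. It follows that the $X_t$ are centered and uncorrelated, with variance 2.

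*Mixing.* Fix $\tau\ge1$. Among the innovations with time index $u\le0$, the sequence $(X_t)_{t\ge\tau}$ involves only the $\varepsilon_{j,u}$ with $j\ge\tau$ and $\tau-j\le u\le0$. Replacing these by zero produces a sequence independent of $(X_t)_{t\le0}$. The replacement has an effect with probability at most $d_\tau=\sum_{j\ge\tau}j2^{-j}$. Hence $\alpha(\tau)\le2d_\tau\to0$.

*Failure of (3).* For a fixed block length $m$, the law of $\xi_n$ does not depend on $n$, and it has mean 0 and variance 2. So Lemma A.1 applies with $\sigma^2=2$. Choose $n_1<n_2<\cdots$, with $n_m$ a multiple of $m^2$, such that for block length $m$ and all $n\ge n_m$,

$$P\Big(\sup_x|P^*(R_n^*<x)-\Phi(x/\sqrt2)|>1/m\Big)\le1/m.$$

Set $b(n)=m$ for $n_m\le n<n_{m+1}$. Then $b\to\infty$ and $b\le\sqrt n$. The bootstrap law tends in probability to $\mathcal N(0,2)$, whereas $R_n\xrightarrow{d}\mathcal N(0,1)$. Thus (3) fails, even along the sample sizes $n_m$, for which $b$ divides $n$. $\square$

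## References

[1] Bickel, P.J. and Freedman, D.A. (1981). Some asymptotic theory for the bootstrap. *Ann. Statist.* **9** 1196–1217.

[2] Billingsley, P. (1999). *Convergence of Probability Measures*, 2nd ed. New York: Wiley.

[3] Corduneanu, C. (1989). *Almost Periodic Functions*. New York: Chelsea.

[4] Feller, W. (1971). *An Introduction to Probability Theory and Its Applications* **II**, 2nd ed. New York: Wiley.

[5] Hall, P. and Heyde, C.C. (1980). *Martingale Limit Theory and Its Application*. New York: Academic Press.

[6] Herrndorf, N. (1983). Stationary strongly mixing sequences not satisfying the central limit theorem. *Ann. Probab.* **11** 809–813.

[7] Künsch, H. (1989). The jackknife and the bootstrap for general stationary observations. *Ann. Statist.* **17** 1217–1241.

[8] Liu, R.Y. and Singh, K. (1992). Moving blocks jackknife and bootstrap capture weak dependence. In *Exploring the Limits of Bootstrap* (R. LePage and L. Billard, eds.) 225–248. New York: Wiley.

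[9] Peligrad, M. (1998). On the blockwise bootstrap for empirical processes for stationary sequences. *Ann. Probab.* **26** 877–901.

[10] Radulović, D. (1996). The bootstrap of the mean for strong mixing sequences under minimal conditions. *Statist. Probab. Lett.* **28** 65–72.

[11] Sharipov, O.Sh. and Wendler, M. (2009). Bootstrap for the sample mean and for U-statistics of mixing and near epoch dependent processes. arXiv:0911.3083.

[12] Singh, K. (1981). On the asymptotic accuracy of Efron's bootstrap. *Ann. Statist.* **9** 1187–1195.

[13] Synowiecki, R. (2007). Consistency and application of moving block bootstrap for non-stationary time series with periodic and almost periodic structure. *Bernoulli* **13** 1151–1178. arXiv:0711.4493.

[14] Tewes, J., Politis, D.N. and Nordman, D.J. (2019). Convolved subsampling estimation with applications to block bootstrap. *Ann. Statist.* **47** 468–496. Results are numbered here as in arXiv:1706.07237.
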